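\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\HKer}{\mathsf{HKer}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\phi}{\varphi}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{A converse of a theorem by Tamari in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an algebra over an arbitrary field is amenable if and only if all its tensor powers satisfy the strong rank condition. In particular, a Lie algebra of any characteristic is amenable exactly when the enveloping algebras of its direct powers are Ore domains. We also show that amenability is preserved by all extensions of cocommutative Hopf algebras, which was known for cleft extensions. It follows that the amenability of a cocommutative Hopf algebra depends only on its primitive elements and on its group-like elements over the algebraic closure, also in positive characteristic, where these elements need not generate it.
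\end{abstract}
\maketitle

\section{Introduction}
A counting argument going back to Tamari \cite{Tamari} shows that the group algebra of an amenable group is an Ore domain as soon as it is a domain. The argument applies to any algebra which is amenable in the sense of Elek \cite{Elek}, that is, which contains almost invariant finite dimensional subspaces. It shows that such an algebra satisfies the \emph{strong rank condition}: every homogeneous linear system with more unknowns than equations has a nonzero solution (see \cite{LO}).

For group algebras the converse was a conjecture, sometimes attributed to Guba, until it was proved by Bartholdi and Kielak \cite{BK}. Kropholler and Lorensen \cite{KL} extended this result to strongly graded rings, and deduced that a group with a noetherian group algebra is amenable. These proofs depend on the support of an element in the group. For general algebras the converse is false, since there are non-amenable division algebras \cite{Elek2}. This leaves the problem of finding a condition of Ore type which does characterize amenability. The problem arises in particular for Lie algebras and cocommutative Hopf algebras, whose amenability has recently been studied by Bartholdi \cite{Bartholdi}.

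Our main purpose is to give such a characterization, for all algebras and modules and over \emph{any} field: amenability is equivalent to the strong rank condition for all the tensor powers (Theorem \ref{main}). The proof combines a version for subspaces of Kesten's theorem on random walks \cite{Kesten} with the tensor product theorem for multifiltered vector spaces \cite{FW, Totaro, Andre}. Neither ingredient depends on the characteristic.

We then turn to cocommutative Hopf algebras. It is proved in \cite{Bartholdi} that a cleft extension of amenable cocommutative Hopf algebras is amenable. By means of Newman's correspondence \cite{Newman} we remove the cleftness assumption (Theorem \ref{extension}). This matters in positive characteristic, where the extensions formed by the Frobenius kernels are usually not cleft, and it allows us to reduce the amenability of a cocommutative Hopf algebra to that of a group and of a Lie algebra (Theorem \ref{detection}). The last section combines these results. We obtain the converse of Tamari's theorem for a Hopf algebra itself, with no tensor powers, only under an additional hypothesis (Corollary \ref{branch}); we do not prove it for every enveloping algebra.

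\section{Kesten's inequality for subspaces}\label{sect:kesten}
Throughout the paper $K$ is a field, and algebras are associative, unital and nonzero. A left module $M$ over a $K$-algebra $R$ is \emph{amenable} if, for any finite dimensional subspace $T\subset R$ containing $1$ and any $\delta>0$, there is a nonzero finite dimensional subspace $F\subset M$ such that
$$\dim TF\le(1+\delta)\dim F .$$
The algebra $R$ is amenable if its left regular module is so.

In this section we fix a nonzero vector space $M$ over some field, a real number $c>0$, and injective linear maps $g_1,\dots,g_N\colon M\to M$ such that
\begin{equation}\label{expansion}
\dim(g_1F+\dots+g_NF)\ge(1+c)\dim F
\end{equation}
for every finite dimensional subspace $F$. Then $c<N$, and we put
$$\rho=\sqrt{1-c^2/N^2}<1 .$$
All the subspaces of $M$ considered in this section are finite dimensional.

Flags will play the role that non-negative functions have in Kesten's theorem. A \emph{weighted flag} $\phi$ is a chain of subspaces $0=F^0\subset F^1\subset\dots\subset F^n$ together with real numbers $u_1>\dots>u_n\ge0$. Set $u_{n+1}=0$. For $u>0$ we write $F_u=F^j$ if $u_{j+1}<u\le u_j$, and $F_u=0$ if $u>u_1$. For a subspace $W$, and for a second weighted flag $\psi=(E_v)_{v>0}$, we define
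\begin{align*}
\phi(W)&=\int_0^\infty\dim(W\cap F_u)\,du=\sum_{j=1}^n u_j\dim\frac{W\cap F^j}{W\cap F^{j-1}},\\
\langle\psi,\phi\rangle&=\int_0^\infty\phi(E_v)\,dv,\qquad\qquad \|\phi\|^2=\langle\phi,\phi\rangle .
\end{align*}
Any two chains of subspaces admit a common adapted basis. There are thus linearly independent vectors $e_j$ and numbers $a_j,b_j\ge0$ such that $F_u$ is spanned by the $e_j$ with $a_j\ge u$, and $E_v$ by the $e_j$ with $b_j\ge v$. In these terms
\begin{equation}\label{coordinates}
\langle\psi,\phi\rangle=\sum_j a_jb_j,\qquad \|\phi\|^2=\sum_j a_j^2=\int_0^\infty 2u\dim F_u\,du .
\end{equation}
In particular $0\le\langle\psi,\phi\rangle\le\|\psi\|\,\|\phi\|$. Since $g_i$ is injective, the weighted flag $g_i\psi=(g_iE_v)_{v>0}$ has the same norm as $\psi$.

The first lemma adapts the usual proof of the discrete Cheeger inequality \cite{Dodziuk}.

\begin{lemma}\label{angle}
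For any weighted flags $\phi$ and $\psi$,
$$\frac1N\sum_{i=1}^N\langle g_i\psi,\phi\rangle\le\rho\,\|\psi\|\,\|\phi\| .$$
\end{lemma}
\begin{proof}
There is nothing to prove if one of the norms is zero. After rescaling the weights we may then assume that $\|\phi\|=\|\psi\|=1$. Put $x_i=\langle g_i\psi,\phi\rangle$. Fix $i$, and let $a_j$ and $b_j$ be the coordinates of $\phi$ and $g_i\psi$ in a common adapted basis. Since $\sum a_j^2=\sum b_j^2=1$, the Cauchy--Schwarz inequality gives
\begin{align*}
\int_0^\infty 2u\dim\frac{g_iE_u+F_u}{F_u}\,du&=\sum_j\max(b_j^2-a_j^2,0)=\frac12\sum_j|b_j-a_j|\,(b_j+a_j)\\
&\le\frac12\sqrt{(2-2x_i)(2+2x_i)}=\sqrt{1-x_i^2}.
\end{align*}
On the other hand, by \eqref{expansion},
$$(1+c)\dim E_u\le\dim\sum_i g_iE_u\le\dim F_u+\sum_i\dim\frac{g_iE_u+F_u}{F_u}.$$
Multiply by $2u$ and integrate. By \eqref{coordinates} we obtain $c\le\sum_i\sqrt{1-x_i^2}$. If $x$ denotes the mean of the $x_i$, concavity yields $c/N\le\sqrt{1-x^2}$, that is, $x\le\rho$.
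\end{proof}

Three or more flags need not have a common adapted basis, so that one cannot average them coordinatewise. The substitute for the average is a Harder--Narasimhan filtration. Filtrations of this kind are also the main tool of \cite{Bartholdi}, and the way we iterate them is the one in which barycentres are used in the theory of nonlinear spectral gaps \cite{MN}.

\begin{lemma}\label{average}
For any weighted flag $\phi$ there is a weighted flag $\psi$ such that $\|\psi\|\le\rho\,\|\phi\|$ and, for every subspace $W$,
$$\frac1N\sum_{i=1}^N\phi(g_iW)\le\psi(W).$$
\end{lemma}
\begin{proof}
Denote the left-hand side by $\theta(W)$. As the $g_i$ are injective, the spaces $g_i^{-1}(F^j)$ are finite dimensional, and $\theta(W)$ is a linear combination with non-negative coefficients of the integers $\dim(W\cap g_i^{-1}(F^j))$. Hence $\theta$ is increasing, takes finitely many values, and satisfies
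\begin{equation}\label{supermodular}
\theta(W)-\theta(W\cap W')\le\theta(W+W')-\theta(W').
\end{equation}
Moreover $\theta(W)=\theta(W\cap V)$, where $V=\sum_i g_i^{-1}(F^n)$.

Put $E^0=0$. If $E^{j-1}\ne V$, let $v_j$ be the maximum of
$$\frac{\theta(W)-\theta(E^{j-1})}{\dim(W/E^{j-1})},\qquad E^{j-1}\subsetneq W\subset V,$$
and let $E^j$ be a subspace of largest dimension at which this maximum is attained. The process ends with $E^m=V$. We have $v_j\ge0$. We also have $v_{j+1}<v_j$, since otherwise $E^{j+1}$ would attain the maximum defining $v_j$. These data thus form a weighted flag $\psi=(E_v)_{v>0}$, and by construction
\begin{equation}\label{tight}
\theta(E^j)=\sum_{i\le j}v_i\dim(E^i/E^{i-1})=\psi(E^j).
\end{equation}

Given $W$, put $W^j=W\cap E^j$. By \eqref{supermodular} and the definition of $v_j$,
$$\theta(W^j)-\theta(W^{j-1})\le\theta(W^j+E^{j-1})-\theta(E^{j-1})\le v_j\dim(W^j/W^{j-1}).$$
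Summing over $j$ we find $\theta(W)=\theta(W^m)\le\psi(W)$. Finally, \eqref{tight} and Lemma \ref{angle} give
$$\|\psi\|^2=\int_0^\infty\psi(E_v)\,dv=\int_0^\infty\theta(E_v)\,dv=\frac1N\sum_i\langle g_i\psi,\phi\rangle\le\rho\,\|\psi\|\,\|\phi\|,$$
and this completes the proof.
\end{proof}

Let $\Omega_\ell$ be the set of the $N^\ell$ words of length $\ell$ in $g_1,\dots,g_N$. Each word acts on $M$ as an injective linear map.

\begin{proposition}\label{kesten}
For any subspaces $W,W'$ of $M$ and any $\ell\ge0$,
$$\frac1{N^\ell}\sum_{w\in\Omega_\ell}\dim(wW\cap W')\le\rho^\ell\sqrt{\dim W\,\dim W'} .$$
\end{proposition}
\begin{proof}
For a subspace $X$, write $\chi_X$ for the flag $0\subset X$ with weight $1$, so that $\|\chi_X\|^2=\dim X$. Put $\phi_0=\chi_{W'}$, and let $\phi_\ell$ be obtained from $\phi_{\ell-1}$ by Lemma \ref{average}. We claim that the left-hand side is at most $\phi_\ell(W)$, for every $W$. This is an equality for $\ell=0$. For $\ell>0$, write $w=w'g_i$ and apply the induction hypothesis to each $g_iW$: the left-hand side is then at most $\frac1N\sum_i\phi_{\ell-1}(g_iW)\le\phi_\ell(W)$. To conclude, observe that
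$$\phi_\ell(W)=\langle\chi_W,\phi_\ell\rangle\le\|\chi_W\|\,\|\phi_\ell\|\le\rho^\ell\,\|\chi_W\|\,\|\chi_{W'}\|,$$
which is the required bound.
\end{proof}

\section{Amenability is detected by tensor powers}\label{sect:tensor}
\begin{definition}
A left $R$-module $M$ satisfies the \emph{strong rank condition} if, whenever $m<n$, no $m\times n$ matrix over $R$ induces an injective map $M^n\to M^m$.
\end{definition}
For $M=R$ this is the usual right strong rank condition for rings, and it holds in any right noetherian ring \cite[\S1D]{Lam}. A domain satisfies it if and only if it is a right Ore domain. Indeed, the Ore condition is the case $m=1$, $n=2$, and over a right Ore domain one can solve a system in the division ring of fractions and then clear denominators.

Consider a finite dimensional vector space $V$ with $L$ finite decreasing filtrations indexed by $\mathbb Z$. A nonzero subspace $W$, with the induced filtrations, has \emph{slope}
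$$\mu(W)=\frac1{\dim W}\sum_{\alpha=1}^L\sum_{n\in\mathbb Z}n\dim\mathrm{gr}_\alpha^nW,$$
and $\mu_{\max}(V)$ denotes the largest of these slopes. The tensor product of two such spaces again has $L$ filtrations, the $\alpha$-th one being the tensor product of the $\alpha$-th filtrations of the factors. The next result is due to Faltings and W\"ustholz \cite{FW} in characteristic zero; see also \cite{Totaro}. An elementary proof, valid in any characteristic, is given by Andr\'e.

\begin{theorem}\cite[Theorem 0.7]{Andre}\label{FW}
For nonzero spaces $V$ and $V'$ with $L$ filtrations over any field,
$$\mu_{\max}(V\ot V')=\mu_{\max}(V)+\mu_{\max}(V').$$
\end{theorem}

We shall apply it to a family of linear maps which, on average, almost preserves the dimension of each subspace. Such families are known as lossy rank condensers \cite{FG}.

\begin{lemma}\label{condenser}
Let $V$ be finite dimensional, and let $f_\alpha\colon V\to V_\alpha$, $1\le\alpha\le L$, be linear maps such that
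$$\sum_\alpha\dim(W\cap\ker f_\alpha)\le\delta L\dim W$$
for every subspace $W\subset V$. If $r\delta<1$, then the maps $f_\alpha^{\ot r}\colon V^{\ot r}\to V_\alpha^{\ot r}$ are jointly injective.
\end{lemma}
\begin{proof}
We may assume $V\neq0$. Let the $\alpha$-th filtration of $V$ be equal to $V$ in degrees $\le0$, to $\ker f_\alpha$ in degree $1$, and to $0$ in degrees $\ge2$. The hypothesis says that $\mu_{\max}(V)\le\delta L$, so that $\mu_{\max}(V^{\ot r})\le r\delta L<L$ by Theorem \ref{FW}. The term of degree $1$ in the $\alpha$-th filtration of $V^{\ot r}$ is
$$\sum_{j=1}^rV^{\ot(j-1)}\ot\ker f_\alpha\ot V^{\ot(r-j)}=\ker f_\alpha^{\ot r}.$$
A nonzero vector lying in all these kernels would span a line of slope at least $L$, which is impossible.
\end{proof}

The elements of an algebra need not act injectively on a module. We can arrange this by adjoining a variable $t$.

\begin{lemma}\label{variable}
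Let $M$ be a nonzero left $R$-module which is not amenable. Then there are $c>0$ and $g_1,\dots,g_N\in R[t]$ which act injectively on $M(t)=M\ot K(t)$, and which satisfy \eqref{expansion} for every finite dimensional $K(t)$-subspace $F\subset M(t)$.
\end{lemma}
\begin{proof}
By assumption there are $c>0$ and a finite dimensional subspace $T\subset R$, with basis $1,s_2,\dots,s_N$, such that $\dim TF\ge(1+c)\dim F$ for all finite dimensional $F\subset M$. Put $g_1=1$ and $g_i=1+ts_i$ for $i\ge2$. The element $g_i$ preserves the term of lowest degree of a polynomial in $M[t]$. It is therefore injective on $M[t]$, and on $M(t)$. Moreover $\sum_ig_iF=TF$ for any $K(t)$-subspace $F$.

For a finite dimensional $K(t)$-subspace $F\subset M(t)$, let
$$F(0)=\{f(0)\mid f\in F\cap M[t]\}\subset M.$$
Choose a finite dimensional $V\subset M$ with $F\subset V\ot K(t)$. The $K[t]$-module $F\cap V[t]$ has rank $\dim_{K(t)}F$. It is a direct summand of $V[t]$, since the quotient is torsion-free. Hence $\dim_KF(0)=\dim_{K(t)}F$. As $T\cdot F(0)\subset(TF)(0)$, we obtain
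$$\dim_{K(t)}TF\ge\dim_K T\cdot F(0)\ge(1+c)\dim_{K(t)}F,$$
as desired.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be an algebra over any field $K$, and $M$ a nonzero left $R$-module. Then $M$ is amenable if and only if, for every $r\ge1$, the $R^{\ot r}$-module $M^{\ot r}$ satisfies the strong rank condition.
\end{theorem}
\begin{proof}
The necessity is Tamari's argument. Suppose that $M$ is amenable, and consider an $m\times n$ matrix over $R^{\ot r}$, with $m<n$. Its entries lie in $T^{\ot r}$ for some finite dimensional $T\subset R$ containing $1$. Choose $F\ne0$ such that $m(\dim TF)^r<n(\dim F)^r$. The matrix sends $(F^{\ot r})^n$ into $((TF)^{\ot r})^m$, which has smaller dimension, so it is not injective.

Conversely, suppose that $M$ is not amenable. By Lemma \ref{variable} the results of Section \ref{sect:kesten} apply to the $K(t)$-vector space $M(t)$. Since $\rho<1$, we can choose $\ell\ge1$ such that $\ell N\rho^\ell<1$. With $r=\ell N$ we have
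\begin{equation}\label{parameters}
r\rho^\ell<1\qquad\text{and}\qquad N^\ell<2^r .
\end{equation}
For $w\in\Omega_\ell$ define
$$f_w\colon M(t)^2\to M(t),\qquad f_w(x,y)=x+wy .$$
Let $W\subset M(t)^2$ be a finite dimensional subspace, with projections $W_1$ and $W_2$. Since $w$ is injective, the map $(x,y)\mapsto x$ embeds $W\cap\ker f_w$ into $wW_2\cap W_1$. Proposition \ref{kesten} then gives
$$\sum_{w\in\Omega_\ell}\dim(W\cap\ker f_w)\le\rho^\ell N^\ell\sqrt{\dim W_1\dim W_2}\le\rho^\ell N^\ell\dim W .$$
Every element of the $r$-th tensor power of $M(t)^2$ over $K(t)$ lies in $V^{\ot r}$ for some finite dimensional subspace $V\subset M(t)^2$. By Lemma \ref{condenser} and \eqref{parameters}, the maps $f_w^{\ot r}$ are therefore jointly injective.

This tensor power is the direct sum of $2^r$ copies of $M^{\ot r}\ot K(t)$, indexed by $e\in\{0,1\}^r$. Taken together, the maps $f_w^{\ot r}$ are given by the $N^\ell\times2^r$ matrix $\Phi$ over $R^{\ot r}[t]$ with entries
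$$\Phi_{w,e}=w^{e_1}\ot\dots\ot w^{e_r}.$$
These entries have degree at most $\ell r$ in $t$. Restrict $\Phi$ to vectors of polynomials of degree less than $D$, and take coefficients. This produces a matrix over $R^{\ot r}$ which induces an injective map
$$(M^{\ot r})^{2^rD}\longrightarrow(M^{\ot r})^{N^\ell(D+\ell r)} .$$
By \eqref{parameters} we have $N^\ell(D+\ell r)<2^rD$ for large $D$. Thus $M^{\ot r}$ does not satisfy the strong rank condition.
\end{proof}

\begin{corollary}\label{algebras}
An algebra over a field is amenable if and only if all its tensor powers satisfy the strong rank condition. In particular, an algebra whose tensor powers are all right noetherian is amenable.
\end{corollary}

\begin{remark}
Every division algebra satisfies the strong rank condition. The non-amenable division algebras of \cite{Elek2} thus show that the condition for $r=1$ alone is not sufficient in Corollary \ref{algebras}.
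\end{remark}

\section{Extensions of amenable cocommutative Hopf algebras}\label{sect:hopf}
Let $H$ be a cocommutative Hopf algebra, with counit $\epsilon$ and antipode $S$. We write $\Delta(h)=h_1\ot h_2$, and $A^+=A\cap\ker\epsilon$ for a Hopf subalgebra $A$. If $A$ is normal, then $Q=H/HA^+$ is a Hopf algebra, and we call $H$ an \emph{extension} of $Q$ by $A$. The extension is \emph{cleft}, in the terminology of \cite{Bartholdi}, if the projection $\pi\colon H\to Q$ has a section which is a coalgebra morphism.

We shall use the following known facts.

\begin{theorem}\label{exactness}
Let $H$ be a cocommutative Hopf algebra over any field.
\begin{enumerate}
\item $H$ is faithfully flat, on both sides, over each of its Hopf subalgebras \cite[Theorem 3.1]{Takeuchi}.
\item A Hopf subalgebra $A$ is recovered from $\pi\colon H\to H/HA^+$ as
$A=\{h\in H\mid\pi(h_1)\ot h_2=\pi(1)\ot h\}$ \cite{Newman}.
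\item For any morphism $f\colon H\to H'$ of cocommutative Hopf algebras, $H$ is an extension of $f(H)$ by the Hopf kernel $\HKer(f)$ \cite[Section 2]{GSV}.
\end{enumerate}
\end{theorem}

Here $\HKer(f)$ is the largest Hopf subalgebra of $H$ on which $f$ is given by $h\mapsto\epsilon(h)1$. It contains every subcoalgebra with this property.

\begin{theorem}\cite{Bartholdi}\label{known}
Let $H$ be an amenable cocommutative Hopf algebra.
\begin{enumerate}
\item The subspace $F$ in the definition of amenability can be chosen to be a subcoalgebra.
\item Every Hopf subalgebra and every quotient Hopf algebra of $H$ is amenable.
\end{enumerate}
\end{theorem}

Commutative algebras are amenable, since their finitely generated subalgebras have polynomial growth, and a directed union of amenable subalgebras is clearly amenable. Amenability is also insensitive to the passage to an algebraic closure $\overline K$. The argument is in \cite{Bartholdi}, and we recall it briefly.

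\begin{lemma}\label{closure}
An algebra $R$ is amenable if and only if the $\overline K$-algebra $R\ot\overline K$ is amenable.
\end{lemma}
\begin{proof}
The direct implication follows by extension of scalars. Conversely, let $T\subset R$, and let $F\subset R\ot\overline K$ satisfy $\dim TF\le(1+\delta)\dim F$. We may replace $\overline K$ by a finite extension $K'$ over which $F$ is defined, and the inequality then holds for dimensions over $K$ as well. A complete flag of $K$-subspaces of $K'$ filters the left $R$-module $R\ot K'$ with quotients $R$. Let $F_i$ and $F_i'$ be the subspaces of these quotients induced by $F$ and by $TF$. Then $TF_i\subset F'_i$, so $\sum_i\dim TF_i\le(1+\delta)\sum_i\dim F_i$. Some nonzero $F_i$ therefore satisfies $\dim TF_i\le(1+\delta)\dim F_i$.
\end{proof}

Given an extension $H$ of $Q$ by $A$ and a subcoalgebra $E\subset Q$, we consider the inverse image
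$$H(E)=\{h\in H\mid\pi(h_1)\ot h_2\in E\ot H\},$$
which is a right $A$-submodule of $H$. For group algebras, it is the span of a union of $\dim E$ cosets. The next lemma says that this description survives, at the level of modules, in any extension.

\begin{lemma}\label{cosets}
Assume that $K$ is algebraically closed. For any finite dimensional subcoalgebra $E\subset Q$, the right $A$-module $H(E)$ is free of rank $\dim E$.
\end{lemma}
\begin{proof}
The map
$$\beta\colon H\ot_AH\to Q\ot H,\qquad\beta(h\ot h')=\pi(h_1)\ot h_2h'$$
is bijective, with inverse $\pi(h)\ot h'\mapsto h_1\ot S(h_2)h'$. The module $H(E)$ is the kernel of the right $A$-linear map $H\to(Q/E)\ot H$ induced by $(\pi\ot\id)\Delta$. Apply the exact functor $-\ot_AH$. Under $\beta$, this map becomes the map $Q\ot H\to(Q/E)\ot Q\ot H$ induced by $\Delta\ot\id$, whose kernel is $E\ot H$. Thus $\beta$ restricts to an isomorphism
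\begin{equation}\label{galois}
H(E)\ot_AH\cong E\ot H .
\end{equation}

We now argue by induction on $\dim E$, the case $E=0$ being clear. The commutative algebra $E^*$ has an ideal of dimension one, since $K$ is algebraically closed. If $\lambda$ spans this ideal, then $E'=\ker\lambda$ is a subcoalgebra of codimension one, and there is a group-like element $g\in E$ such that $\lambda(e_1)e_2=\lambda(e)g$ for all $e\in E$. The formula
$$q(h)=(\lambda\ot\id)\bigl(\pi(h_1)\ot h_2\bigr)$$
then defines a right $A$-linear map $q\colon H(E)\to H(Kg)$, whose kernel is $H(E')$. Under \eqref{galois}, the map $q\ot_AH$ becomes the surjection
$$E\ot H\to Kg\ot H,\qquad e\ot h\mapsto\lambda(e)g\ot h .$$
By faithful flatness, $q$ is surjective.

The coalgebra $H$ is pointed, so $g=\pi(\tilde g)$ for some group-like element $\tilde g\in H$ \cite[Corollary 5.3.5]{Montgomery}. By Theorem \ref{exactness}(2) we have $H(Kg)=\tilde g\,H(K1)=\tilde gA$, which is free of rank one. Hence $H(E)\cong H(E')\oplus A$.
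\end{proof}

\begin{theorem}\label{extension}
Let $H$ be a cocommutative Hopf algebra over any field, and $A$ a normal Hopf subalgebra. Then $H$ is amenable if and only if $A$ and $Q=H/HA^+$ are amenable.
\end{theorem}
\begin{proof}
One implication is Theorem \ref{known}(2). For the other one, Lemma \ref{closure} allows us to assume that $K$ is algebraically closed. We count as in the cleft case \cite{Bartholdi}, with Lemma \ref{cosets} in place of a section.

Let $T\subset H$ be finite dimensional, with $1\in T$, and let $\delta>0$. After enlarging $T$ we may assume that it is a subcoalgebra. By Theorem \ref{known}(1) there is a nonzero finite dimensional subcoalgebra $E\subset Q$ such that the subcoalgebra $E'=\pi(T)E$ satisfies $\dim E'\le(1+\delta)\dim E$. Since $(\pi\ot\id)\Delta$ is an algebra morphism, $T\cdot H(E)\subset H(E')$.

Let $b_1,\dots,b_n$ and $b'_1,\dots,b'_{n'}$ be $A$-bases of $H(E)$ and $H(E')$, where $n=\dim E$ and $n'=\dim E'$. There is a finite dimensional subspace $T'\subset A$, containing $1$, such that $Tb_i\subset\sum_jb'_jT'$ for all $i$. Choose a nonzero finite dimensional subspace $W\subset A$ with $\dim T'W\le(1+\delta)\dim W$, and put $F=\bigoplus_ib_iW$. Then $TF\subset\sum_jb'_jT'W$, so that
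$$\dim TF\le n'\dim T'W\le(1+\delta)^2\,n\dim W=(1+\delta)^2\dim F .$$
As $\delta$ is arbitrary, $H$ is amenable.
\end{proof}

\begin{remark}
Non-cleft extensions occur already in finite dimension. In characteristic $p$, let $B=K[x]/(x^{p^2})$ with $x$ primitive, and let $B'$ be the Hopf subalgebra generated by $x^p$. An algebra retraction $B\to B'$ would send $x$ to a $p$-th root of $x^p$ in $B'$, and there is none. The surjection $B^*\to B'^*$ thus has no coalgebra section.
\end{remark}

Following \cite{Bartholdi}, a Lie algebra $\mathfrak g$ is called amenable if its enveloping algebra $U(\mathfrak g)$ is amenable. We denote by $P(H)$ the Lie algebra of primitive elements of $H$, and by $\overline G(H)$ the group of group-like elements of $H\ot\overline K$.

\begin{theorem}\label{detection}
A cocommutative Hopf algebra $H$ over any field is amenable if and only if the group $\overline G(H)$ and the Lie algebra $P(H)$ are amenable.
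\end{theorem}
\begin{proof}
The formation of $P(H)$ and of enveloping algebras commutes with extension of scalars. By Lemma \ref{closure} we may thus assume that $K$ is algebraically closed. Then $H$ is an extension of the group algebra of $\overline G(H)$ by the irreducible component of $1$ \cite[Section 8.1]{Sweedler}, and this component contains $P(H)$. A group is amenable exactly when its group algebra is \cite{Bartholdi}. By Theorem \ref{extension} it remains to treat the case where $H$ is irreducible. Put $\mathfrak g=P(H)$. In characteristic zero $H=U(\mathfrak g)$, and there is nothing more to prove.

Suppose that $K$ has characteristic $p>0$. The restricted enveloping algebra $u(\mathfrak g)$ is the quotient $U(\mathfrak g)/U(\mathfrak g)Z^+$, where $Z$ is the central Hopf subalgebra generated by the primitive elements $x^p-x^{[p]}$. Since $Z$ is commutative, Theorem \ref{extension} shows that $U(\mathfrak g)$ is amenable if and only if $u(\mathfrak g)$ is so.

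Let $V\colon H\to H$ be the Verschiebung, defined by $f(Vh)^p=f^p(h)$ for all $f\in H^*$. It is a morphism of Hopf algebras once the scalars in its target are twisted by a power of the Frobenius automorphism of $K$, and such a twist does not affect amenability. Put $H_n=\HKer(V^n)$. On each finite dimensional subcoalgebra some power of $V$ is trivial, because the dual algebra is local with nilpotent maximal ideal. Hence $H$ is the union of the increasing sequence $(H_n)$. Moreover $H_1$ contains $\mathfrak g$, and an irreducible cocommutative Hopf algebra with trivial Verschiebung is the restricted enveloping algebra of its primitive elements \cite[Section 13.2]{Sweedler}. Thus $H_1=u(\mathfrak g)$.

If $H$ is amenable, so is its Hopf subalgebra $H_1$. Conversely, assume that $H_1$ is amenable. The restriction of $V^n$ to $H_{n+1}$ has Hopf kernel $H_n$. Its image is a Hopf subalgebra on which $V$ is trivial. This image is therefore contained in $H_1$, and it is amenable by Theorem \ref{known}(2). By Theorem \ref{exactness}(3), $H_{n+1}$ is an extension of this image by $H_n$. It follows from Theorem \ref{extension}, by induction on $n$, that all the $H_n$ are amenable, and so is their union $H$.
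\end{proof}

\section{The Ore condition for Hopf algebras and Lie algebras}
For a Lie algebra $\mathfrak g$, write $\mathfrak g^r$ for the direct sum of $r$ copies of $\mathfrak g$. The algebra $U(\mathfrak g^r)=U(\mathfrak g)^{\ot r}$ is a domain. The antipode exchanges its left and right Ore conditions, so we need not distinguish them.

\begin{proposition}\label{lie}
A Lie algebra $\mathfrak g$ over any field is amenable if and only if $U(\mathfrak g^r)$ is an Ore domain for every $r\ge1$. If $\mathfrak g$ is not amenable, then some $U(\mathfrak g^r)$ contains a free associative algebra on two generators.
\end{proposition}
\begin{proof}
The first statement is Corollary \ref{algebras} for $R=U(\mathfrak g)$. The second one follows, since a $K$-algebra which is a domain but not an Ore domain contains such a free algebra \cite{Jategaonkar}.
\end{proof}

\begin{theorem}\label{hopf}
For a cocommutative Hopf algebra $H$ over any field, the following conditions are equivalent:
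\begin{itemize}
\item[(a)] $H$ is amenable;
\item[(b)] $H^{\ot r}$ satisfies the strong rank condition for every $r\ge1$;
\item[(c)] the group $\overline G(H)$ is amenable, and $U(P(H)^r)$ is an Ore domain for every $r\ge1$.
\end{itemize}
\end{theorem}
\begin{proof}
The equivalence of (a) and (b) is a case of Corollary \ref{algebras}. The equivalence of (a) and (c) follows from Theorem \ref{detection} and Proposition \ref{lie}.
\end{proof}

The tensor powers can be dropped when they are already present inside $H$. The hypothesis below is modelled on the definition of a regular weakly branch group.

\begin{corollary}\label{branch}
Let $H$ be a cocommutative Hopf algebra over any field, and $A$ a normal Hopf subalgebra. Suppose that $H/HA^+$ is amenable, and that $A\ot A$ is isomorphic to a Hopf subalgebra of $A$. Then $H$ is amenable if and only if it satisfies the strong rank condition.
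\end{corollary}
\begin{proof}
An amenable algebra satisfies the strong rank condition by Corollary \ref{algebras}. Conversely, suppose that $H$ satisfies it. By induction, each $A^{\ot r}$ is isomorphic to a Hopf subalgebra $B$ of $H$. By Theorem \ref{exactness}(1), an injective morphism of right $B$-modules $B^n\to B^m$ induces an injective morphism $H^n\to H^m$, whence $n\le m$. All the tensor powers of $A$ thus satisfy the strong rank condition. So $A$ is amenable by Corollary \ref{algebras}, and $H$ is amenable by Theorem \ref{extension}.
\end{proof}

\begin{remark}
Corollary \ref{branch} applies with $A=H=U(\mathfrak g)$ whenever $\mathfrak g$ contains a copy of $\mathfrak g^2$. Examples are the direct sum of countably many copies of any Lie algebra, and the Lie algebra of finitary infinite matrices over any associative algebra. For these Lie algebras, in every characteristic, $U(\mathfrak g)$ is an Ore domain if and only if $\mathfrak g$ is amenable. For a general non-amenable Lie algebra, the exponent $r$ given by our proof depends on the constants $N$ and $c$ of Lemma \ref{variable}, and the proof does not show that one can take $r=1$.
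\end{remark}

\begin{thebibliography}{99}

\bibitem{Andre} Y. Andr\'e, On nef and semistable hermitian lattices, and their behaviour under tensor product, \emph{Tohoku Math. J.} 63 (2011), 629--649; arXiv:1008.1553.

\bibitem{Bartholdi} L. Bartholdi, Amenability of Lie, group and Hopf algebras, arXiv:2609.10373 (2026).

\bibitem{BK} L. Bartholdi, Amenability of groups is characterized by Myhill's theorem, with an appendix by D. Kielak, \emph{J. Eur. Math. Soc.} 21 (2019), 3191--3197.

\bibitem{Dodziuk} J. Dodziuk, Difference equations, isoperimetric inequality and transience of certain random walks, \emph{Trans. Amer. Math. Soc.} 284 (1984), 787--794.

\bibitem{Elek} G. Elek, The amenability of affine algebras, \emph{J. Algebra} 264 (2003), 469--478.

\bibitem{Elek2} G. Elek, The amenability and non-amenability of skew fields, \emph{Proc. Amer. Math. Soc.} 134 (2006), 637--644.

\bibitem{FW} G. Faltings and G. W\"ustholz, Diophantine approximations on projective spaces, \emph{Invent. Math.} 116 (1994), 109--138.

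\bibitem{FG} M. A. Forbes and V. Guruswami, Dimension expanders via rank condensers, in \emph{APPROX/RANDOM 2015}, LIPIcs 40, 800--814.

\bibitem{GSV} M. Gran, F. Sterck and J. Vercruysse, A semi-abelian extension of a theorem by Takeuchi, \emph{J. Pure Appl. Algebra} 223 (2019), 4171--4190.

\bibitem{Jategaonkar} A. V. Jategaonkar, Ore domains and free algebras, \emph{Bull. London Math. Soc.} 1 (1969), 45--46.

\bibitem{Kesten} H. Kesten, Full Banach mean values on countable groups, \emph{Math. Scand.} 7 (1959), 146--156.

\bibitem{KL} P. Kropholler and K. Lorensen, Group-graded rings satisfying the strong rank condition, \emph{J. Algebra} 539 (2019), 326--338.

\bibitem{Lam} T. Y. Lam, \emph{Lectures on Modules and Rings}, Graduate Texts in Mathematics 189, Springer, 1999.

\bibitem{LO} K. Lorensen and J. \"Oinert, Rank conditions and amenability for rings associated to graphs, arXiv:2404.07093 (2024).

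\bibitem{MN} M. Mendel and A. Naor, Nonlinear spectral calculus and super-expanders, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 119 (2014), 1--95.

\bibitem{Montgomery} S. Montgomery, \emph{Hopf Algebras and Their Actions on Rings}, CBMS Regional Conference Series in Mathematics 82, Amer. Math. Soc., 1993.

\bibitem{Newman} K. Newman, A correspondence between bi-ideals and sub-Hopf algebras in cocommutative Hopf algebras, \emph{J. Algebra} 36 (1975), 1--15.

\bibitem{Sweedler} M. E. Sweedler, \emph{Hopf Algebras}, Benjamin, New York, 1969.

\bibitem{Takeuchi} M. Takeuchi, A correspondence between Hopf ideals and sub-Hopf algebras, \emph{Manuscripta Math.} 7 (1972), 251--270.

\bibitem{Tamari} D. Tamari, A refined classification of semi-groups leading to generalised polynomial rings with a generalized degree concept, in \emph{Proceedings of the International Congress of Mathematicians} (Amsterdam, 1954).

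\bibitem{Totaro} B. Totaro, Tensor products in $p$-adic Hodge theory, \emph{Duke Math. J.} 83 (1996), 79--104.

\end{thebibliography}

\end{document}
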